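\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}

\begin{document}

\title[Lcs structures of the first kind]{Locally conformally symplectic structures of the first kind on solvmanifolds and aspherical four-manifolds}
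\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact manifold with a locally conformally symplectic structure of the first kind is the mapping torus of a diffeomorphism without periodic points. We determine, up to finite covers, which closed aspherical four-manifolds carry such a structure: they are those which fibre over the circle, with the exception of exactly two families of solvmanifolds. No invariance is assumed.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a manifold of dimension $2n\geq4$. A \emph{locally conformally symplectic} (\emph{lcs}) structure on $M$ is a pair $(\Om,\vt)$, where $\Om$ is a non-degenerate $2$-form and $\vt$, the \emph{Lee form}, is a closed $1$-form with $d\Om=\vt\wedge\Om$. Following Vaisman \cite{Vaisman}, the structure is \emph{of the first kind} if there is a vector field $U$ such that
\[
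L_U\Om=0,\qquad \vt(U)=1\,,
\]
and \emph{of the second kind} otherwise. Structures of the first kind are \emph{exact}, that is, $\Om=d\eta-\vt\wedge\eta$ for some $1$-form $\eta$. They play in lcs geometry the role which Vaisman metrics play in locally conformally K\"ahler (lcK) geometry.

The existence problem for exact lcs structures has been solved. By Eliashberg and Murphy \cite{EM}, every closed almost complex manifold with $b_1>0$ has one; see also Bertelson and Meigniez \cite{BeM}. This paper deals with the existence problem for structures of the first kind.

Banyaga \cite{Banyaga} showed that a compact lcs manifold of the first kind is the mapping torus of a \emph{strict contactomorphism}, namely of a diffeomorphism which preserves a contact form; see also Bazzoni and Marrero \cite{BM}. The problem is therefore to decide which manifolds fibred over the circle arise in this way. Products of a contact manifold with a circle do, and so do Vaisman manifolds. A sufficient condition in dimension four is given in \cite[Corollary 4.12]{BM}. We know of no earlier obstruction besides the existence of a fibration and of an almost complex structure.

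The left-invariant version of the problem was solved in dimension four by Angella, Bazzoni and Parton \cite{ABP}. Their classification shows that, among the non-abelian solvable Lie algebras which give rise to compact solvmanifolds, all have a lcs structure of the first kind except for the two families
\begin{equation}\label{eq:families}
\begin{aligned}
\fr_{4,\alpha,-(1+\alpha)}&=(14,\alpha24,-(1+\alpha)34,0), && -1<\alpha<-\tfrac12\,,\\
\fr'_{4,-\frac12,\delta}&=(14,-\tfrac12 24+\delta34,-\delta24-\tfrac12 34,0), && \delta>0\,.
\end{aligned}
\end{equation}
The second family corresponds to the Inoue surfaces $S^0$. We prove that this is a topological phenomenon. We also prove that, up to finite covers, these two families are the only exceptions among \emph{all} aspherical four-manifolds fibred over the circle.

Our first result strengthens Banyaga's theorem in every dimension --- see Theorem \ref{thm:periodic}.

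\begin{theorem*}
A strict contactomorphism of a closed manifold is isotopic to one without periodic points. Hence a compact lcs manifold of the first kind is the mapping torus of a diffeomorphism all of whose iterates have vanishing Lefschetz and Nielsen numbers.
\end{theorem*}

Our second result goes in the opposite direction. It is a version of Martinet's theorem \cite{Martinet} for a $3$-manifold together with a mapping class. We call a diffeomorphism of an aspherical $3$-manifold \emph{coherent} if it preserves an orientation of the fibres of the canonically fibred pieces of the JSJ decomposition. The precise definition is in Section \ref{sec:three}; the condition is empty when there are no such pieces. The following is Theorem \ref{thm:three}.

\begin{theorem*}
Let $f$ be an orientation-preserving diffeomorphism of a closed oriented aspherical $3$-manifold $Y$. If $Y\neq T^3$ and $f$ is coherent, then $f$ is isotopic to a strict contactomorphism of some contact form. If $Y=T^3$, the same conclusion holds if and only if $1$ is an eigenvalue of $f$ on $H_1(T^3)$.
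\end{theorem*}

Together, the two theorems give our main result --- see Theorem \ref{thm:main}.

\begin{theorem*}
Let $M$ be a closed aspherical four-manifold. The following are equivalent:
\begin{itemize}
\item some finite cover of $M$ has a lcs structure of the first kind;
\item some finite cover of $M$ fibres over the circle, and no finite cover of $M$ is a solvmanifold with one of the Lie algebras \eqref{eq:families}.
\end{itemize}
\end{theorem*}

Finite covers cannot be dropped from the statement: an Inoue surface $S^-$ fibres over the circle and has no lcs structure of the first kind, while a double cover of it has one (Example \ref{ex:Inoue}). However, if no non-trivial element of $\pi_1(M)$ is conjugate to its inverse, we obtain the classification on $M$ itself (Theorem \ref{thm:exact}). We also settle the problem for four-dimensional solvmanifolds (Corollary \ref{cor:solv}). In Section \ref{sec:higher} we give examples of existence and of non-existence in all higher dimensions. We do not obtain a classification for non-coherent diffeomorphisms, for reducible $3$-manifolds, or for $\dim M>4$.

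The proof of the first theorem rests on Sard's theorem, in the same way as the classical fact that an action spectrum is nowhere dense \cite{HZ}; the points involved are Sandon's translated points \cite{Sandon}. For the second theorem we put the diffeomorphism in a normal form, similar to the one used by Jiang, Wang and Wu in Nielsen theory \cite{JWW}. Where the diffeomorphism has infinite order we use contact forms with a circle or torus symmetry, of the type introduced by Lutz \cite{Lutz} and by Thurston and Winkelnkemper \cite{TW}. Elsewhere we use Eliashberg's extension theorem \cite{Eliashberg}.

\bigskip

\noindent{\itshape Notation.} Manifolds, maps and fibrations are smooth, and closed manifolds are connected. We write $T^k=\bR^k/\bZ^k$. The mapping torus of $f\colon Y\to Y$ is denoted $Y_f$. If $f$ permutes a finite family of subsets and $P$ is one of them, the \emph{return map} of $P$ is $f^k|_P$, where $k\geq1$ is minimal with $f^k(P)=P$. The Morse-Novikov cohomology $H^\bullet_\vt(M)$ is the cohomology of $d-\vt\wedge\_$. Names and structure equations of Lie algebras are those of \cite{ABP}; for instance, the first entry of both algebras in \eqref{eq:families} means $de^1=e^1\wedge e^4$.

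\section{Structure results for lcs manifolds of the first kind}

In this section we recall the relation between lcs structures of the first kind and strict contactomorphisms, and we derive the obstruction.

\subsection{Mapping tori}

The next statement is known \cite{Banyaga,BM}. We include the argument in order to keep track of the Lee form.

\begin{proposition}\label{prop:Banyaga}
A closed manifold $M$ has a lcs structure of the first kind $(\Om,\vt)$ if and only if $M\cong Y_\varphi$ for a strict contactomorphism $\varphi$ of a closed contact manifold $Y$. If $[\vt]$ is a multiple of an integral class, one can arrange that $\vt$ is a constant multiple of the form $dt$ on $Y_\varphi$.
\end{proposition}

\begin{proof}
If $\varphi^*\eta=\eta$ for a contact form $\eta$, then $\vt=dt$, $\Om=d\eta-dt\wedge\eta$ and $U=\partial_t$ descend from $Y\times\bR$ to $Y_\varphi$.

Conversely, put $\eta=-\imath_U\Om$. The equation $L_U\Om=0$ gives $\Om=d\eta-\vt\wedge\eta$. Hence $\eta(U)=0$, $\imath_Ud\eta=0$, and $\vt\wedge\eta\wedge(d\eta)^{n-1}$ is a volume form. Choose a closed $1$-form $\vt'$ whose class is a multiple of an integral class, so close to $\vt$ that $\vt'(U)>0$ and $\vt'\wedge\eta\wedge(d\eta)^{n-1}\neq0$ everywhere. Take $\vt'=\vt$ if possible. Then $\vt'=c\,p^*dt$, where $c>0$ and $p\colon M\to\bR/\bZ$ is a fibration with connected fibres, on which $\eta$ is a contact form. The flow of $cU/\vt'(U)$ covers that of $\partial_t$ and preserves $\eta$. Its time-one map restricts on a fibre to the required $\varphi$.
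\end{proof}

\subsection{Periodic points}

Let $(Y,\eta)$ be a closed contact manifold of dimension $2n-1$, with Reeb flow $R_t$. Every strict contactomorphism $\psi$ commutes with $R_t$. We set
\[
S(\psi)=\{t\in\bR \mid R_t\circ\psi \textrm{ has a fixed point}\}\,.
\]

\begin{lemma}\label{lem:Sard}
The set $S(\psi)$ has Lebesgue measure zero.
\end{lemma}

\begin{proof}
Let $Z=\{(x,t)\in Y\times\bR \mid R_t(\psi(x))=x\}$. By second countability, it is enough to show that every $(x_0,t_0)\in Z$ has a neighbourhood in $Z$ whose projection to $\bR$ has measure zero.

Choose Darboux coordinates $(p,z)\in\bR^{2n-2}\times\bR$ around $x_0$. Then $\eta=dz+\lambda$ for a $1$-form $\lambda$ on $\bR^{2n-2}$, and the Reeb field is $\partial_z$. The map $R_{t_0}\circ\psi$ fixes $x_0$ and preserves $\partial_z$, so near $x_0$ it has the form $(p,z)\mapsto(g(p),z+h(p))$. Since it preserves $\eta$,
\begin{equation}\label{eq:strict}
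dh+g^*\lambda-\lambda=0\,.
\end{equation}
A point $((p,z),t)$ close to $(x_0,t_0)$ lies in $Z$ if and only if $g(p)=p$ and $h(p)=t_0-t$. Using the linear structure of $\bR^{2n-2}$, define the smooth function
\[
a(p)=h(p)+\lambda_p(g(p)-p)\,.
\]
If $g(p)=p$, then $a(p)=h(p)$ and, for every vector $v$,
\[
da_p(v)=dh_p(v)+\lambda_p(dg_p(v)-v)=(dh+g^*\lambda-\lambda)_p(v)\stackrel{\eqref{eq:strict}}{=}0\,.
\]
Thus $t_0-t$ is a critical value of $a$, and Sard's theorem concludes the proof.
\end{proof}

\begin{theorem}\label{thm:periodic}
Let $\varphi$ be a strict contactomorphism of a closed contact manifold. For almost every $t\in\bR$, the strict contactomorphism $R_t\circ\varphi$ has no periodic points. In particular, the Lefschetz and Nielsen numbers of $\varphi^k$ vanish for all $k\geq1$, and every compact lcs manifold of the first kind is the mapping torus of a diffeomorphism without periodic points.
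\end{theorem}

\begin{proof}
We have $(R_t\circ\varphi)^k=R_{kt}\circ\varphi^k$. Hence $R_t\circ\varphi$ has no periodic points if $t$ lies outside $\bigcup_{k\geq1}\frac1kS(\varphi^k)$, which has measure zero by Lemma \ref{lem:Sard}. Since $R_t\circ\varphi$ is isotopic to $\varphi$, the remaining claims follow from homotopy invariance and Proposition \ref{prop:Banyaga}.
\end{proof}

\subsection{Cohomological consequences}

\begin{corollary}\label{cor:nil}
Let $N$ be an odd-dimensional nilmanifold and let $A$ be an automorphism of $N$ whose action on the Lie algebra does not have the eigenvalue $1$. Then no closed manifold homotopy equivalent to $N_A$ has a lcs structure of the first kind.
\end{corollary}

\begin{proof}
The hypothesis implies $b_1(N_A)=1$, so $N_A$ has a unique infinite cyclic cover. If $Y_\varphi$ is homotopy equivalent to $N_A$, comparing these covers gives an isomorphism $H^\bullet(Y;\bR)\cong H^\bullet(N;\bR)$ under which $\varphi$ acts as $A^{\pm1}$. By Nomizu's theorem $H^\bullet(N;\bR)$ is computed by the invariant forms. The Lefschetz number of $\varphi$ is therefore
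\[
\sum_j(-1)^j\operatorname{tr}\Lambda^jA^{\pm1}=\det(I-A^{\pm1})\neq0\,.
\]
By Theorem \ref{thm:periodic}, $\varphi$ is not a strict contactomorphism.
\end{proof}

In dimension four the obstruction forces a symmetry of Morse-Novikov cohomology.

\begin{corollary}\label{cor:MN}
Let $(\Om,\vt)$ be a lcs structure of the first kind on a closed four-manifold $M$, with $[\vt]$ a multiple of an integral class. Then, for every $t\in\bR$, $H^1_{t\vt}(M)\neq0$ if and only if $H^1_{-t\vt}(M)\neq0$.
\end{corollary}

\begin{proof}
Write $M=Y_\varphi$ as in Proposition \ref{prop:Banyaga} and let $A$ be the action of $\varphi$ on $H^1(Y;\bR)$. By Poincar\'e duality the Lefschetz number of $\varphi^k$ is $\operatorname{tr}A^{-k}-\operatorname{tr}A^k$. It vanishes for all $k\geq1$, so $A$ and $A^{-1}$ have the same eigenvalues. By the Wang sequence, there is a constant $c\neq0$ such that $H^1_{t\vt}(M)\cong\ker(A-e^{ct})$ for all $t\neq0$.
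\end{proof}

\section{Construction of invariant contact forms in dimension three}\label{sec:blocks}

In this section $3$-manifolds are oriented, diffeomorphisms preserve the orientation, and contact forms are positive. We treat two types of building blocks, then diffeomorphisms of finite order, and finally we glue.

\subsection{Seifert blocks}

\begin{definition*}
A \emph{Seifert block} $(P,F)$ consists of a compact connected $3$-manifold $P$ with $\partial P\neq\emptyset$, an effective action of $\bR/\bZ$ on $P$ without fixed points, and a diffeomorphism $F$ of $P$, subject to the following conditions:
\begin{itemize}
\item $F$ maps oriented orbits to oriented orbits;
\item the components of $\partial P$ have collars with positive coordinates $(s,x,z)\in(-\ve,0]\times T^2$, in which the action translates $z$;
\item $F$ permutes these collars by maps $(s,x,z)\mapsto(s,x,z+mx)$, where $m\in\bZ$ depends on the collar, and the return map of each collar is the identity.
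\end{itemize}
\end{definition*}

\begin{lemma}\label{lem:Seifert}
Let $(P,F)$ be a Seifert block and let $\xi$ generate the circle action. There are a contact form $\eta$ with Reeb field $\xi$ and an isotopy, stationary near $\partial P$, from $F$ to a diffeomorphism preserving $\eta$.
\end{lemma}

\begin{proof}
The orbit space $B$ is a compact oriented $2$-orbifold, and we identify forms on $B$ with basic forms on $P$. In each $F$-cycle of collars choose one collar, put the form $dz+s\,dx$ on it, and transport it to the others by $F$. With a partition of unity on $B$ we obtain a connection form $\eta_0$ on $P$ which agrees with these forms near $\partial P$. Let $\zeta$ be a $1$-form on $B$ equal to $dx$ near $\partial B$. By Stokes' theorem $\int_Bd\zeta$ is the number of components of $\partial B$, which is positive. Hence $\eta_1=\eta_0+c\,\zeta$ satisfies $\int_Bd\eta_1>0$ for large $c$.

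Choose a positive area form $\mu$ on $B$ which equals $d\eta_1$ near $\partial B$ and has the same integral. Then $\mu-d\eta_1=d\zeta'$, with $\zeta'$ compactly supported in the interior of $B$. The form $\eta=\eta_1+\zeta'$ is a contact form with Reeb field $\xi$, and $\gamma=F^*\eta-\eta$ vanishes near $\partial P$.

We now apply Moser's argument to $\nu_t=\eta+t\gamma$, $t\in[0,1]$. Both $\eta$ and $F^*\eta$ are positive on $\xi$. Both $d\eta$ and $F^*d\eta$ have kernel $\langle\xi\rangle$, and they induce the same transverse orientation. Thus $\nu_t$ is a contact form and $\ker d\nu_t=\langle\xi\rangle$.

The integral of $\gamma$ over a generic orbit is $1-1=0$. By continuity, the function $u=\gamma(\xi)$ has mean zero along every orbit. Therefore
\[
k(y)=\int_0^1 r\,u(r\cdot y)\,dr
\]
satisfies $\xi k=u$, and $\beta=\gamma-dk$ satisfies $\beta(\xi)=0$. Both $k$ and $\beta$ vanish near $\partial P$. Define a vector field $X_t$ by
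\[
\nu_t(X_t)=-k,\qquad \imath_{X_t}d\nu_t=-\beta\,.
\]
It vanishes near $\partial P$, and its flow $\Psi_t$ satisfies
\[
\frac{d}{dt}\Psi_t^*\nu_t=\Psi_t^*(\gamma-dk-\beta)=0\,.
\]
Hence $(F\circ\Psi_1)^*\eta=\eta$, and $F\circ\Psi_t$ is the required isotopy.
\end{proof}

Notice that nothing is assumed on the mapping class which $F$ induces on the base.

\subsection{Twist blocks}

\begin{definition*}
A \emph{twist block} $(P,F)$ is given by $P=T^2\times[0,1]$ and $F(w,s)=(w+\tau(s),s)$, where $\tau\colon[0,1]\to\bR^2$ is constant and rational near each endpoint.
\end{definition*}

\begin{lemma}\label{lem:twist}
Let $(P,F)$ be a twist block. There are a contact form $\eta$, whose Reeb field is tangent to the tori $T^2\times\{s\}$, and an isotopy, stationary near $\partial P$, from $F$ to a diffeomorphism preserving $\eta$.
\end{lemma}

\begin{proof}
Let $a(s)=(\cos2\pi s,\pm\sin2\pi s)$, with the sign chosen so that $\eta=\langle a(s),dw\rangle$ is a positive contact form. Its Reeb field is $(a(s),0)$, and
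\[
F^*\eta=\eta+\langle a,\tau'\rangle\,ds\,.
\]
Let $a^\perp$ be the rotation of $a$ by a right angle. The vectors $a^\perp(s)$ span $\bR^2$, so there is a function $\rho$ with compact support in $(0,1)$ such that $\int_0^1\rho\,a^\perp ds=\tau(1)-\tau(0)$. Interpolating linearly between $\tau$ and $s\mapsto\tau(0)+\int_0^s\rho\,a^\perp$ gives the isotopy.
\end{proof}

\subsection{Diffeomorphisms of finite order and gluing}

We use the following theorem of Eliashberg \cite{Eliashberg}; see also \cite[Theorem 1.1]{BEM}. {\itshape A co-oriented plane field on a compact connected oriented $3$-manifold which is a positive contact structure near the boundary is homotopic, relative to a neighbourhood of the boundary, to a positive contact structure.}

\begin{lemma}\label{lem:finite}
Let $W$ be a compact connected $3$-manifold whose boundary is a possibly empty union of tori. Let $C$ be a finite cyclic group of diffeomorphisms of $W$ which acts freely on $\partial W$. Let $\eta$ be a $C$-invariant contact form near $\partial W$ whose Reeb field is tangent to $\partial W$. Then there is a $C$-invariant contact form on $W$ which agrees with $\eta$ near $\partial W$.
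\end{lemma}

\begin{proof}
Fix a $C$-invariant metric. The stabilizer of a point is a cyclic subgroup of $\mathrm{SO}(3)$, so its non-trivial elements are rotations about a common axis. Hence the points with non-trivial stabilizer form a link $K$ in the interior of $W$. No element of $C$ maps a component of $K$ to itself reversing its orientation, since it would fix a point of that component and reverse the axis there. We can thus orient $K$, and its normal bundle, in a $C$-invariant way.

On a tubular neighbourhood of $K$, let $dz$ be the pull-back of the length form of $K$, let $r$ be the distance from $K$, and let $\sigma$ be the angular form of the normal connection. The form $dz+r^2\sigma$ is a $C$-invariant contact form. The connection is flat, so the Reeb field is horizontal, hence tangent to the tori $\{r=\textrm{const}\}$.

Remove from $W$ a smaller open tubular neighbourhood of $K$. The group $C$ acts freely on what remains. The quotient $Q$ is a compact connected oriented $3$-manifold bounded by tori. Near $\partial Q$ it carries a contact form $\bar\eta$ whose Reeb field is tangent to $\partial Q$. Along $\partial Q$ this field is homotopic, through nowhere vanishing fields, to the outward normal. Since $\chi(Q)=0$, it extends to a nowhere vanishing vector field on $Q$. Hence $\ker\bar\eta$ extends to a co-oriented plane field and, by Eliashberg's theorem, to a co-oriented contact structure. Choose a defining form equal to $\bar\eta$ near $\partial Q$, lift it, and complete it by $dz+r^2\sigma$ near $K$.
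\end{proof}

\begin{proposition}\label{prop:glue}
Let $f$ be a diffeomorphism of a closed $3$-manifold $Y$. Suppose that $f$ permutes a possibly empty family of disjoint compact submanifolds $P_1,\dots,P_r$ such that
\begin{itemize}
\item each $P_i$, with its return map, is a Seifert block or a twist block;
\item some positive power of $f$ is the identity outside $P_1\cup\dots\cup P_r$.
\end{itemize}
Then $f$ is isotopic to a strict contactomorphism.
\end{proposition}

\begin{proof}
For each cycle $P,f(P),\dots,f^{k-1}(P)$ of blocks, apply Lemma \ref{lem:Seifert} or Lemma \ref{lem:twist} to $(P,f^k)$, and push the contact form forward to $f^j(P)$ for $0<j<k$. The isotopy of $f^k|_P$ is realized by an isotopy of $f$ supported in the interior of $f^{k-1}(P)$. After these isotopies, $f$ preserves a contact form on the union of the blocks.

Let $W$ be the union of the complement of the blocks with thin, $f$-invariant, closed collars of their boundaries. Then $f|_W$ has finite order, and the Reeb field is tangent to $\partial W$. Let $W_0$ be a component of $W$ and let $C$ be the group generated by its return map. An element of $C$ which preserves a boundary torus acts near it by a translation. If it fixes a point of that torus, it is the identity on an open set. Having finite order, it is then the identity on $W_0$. So $C$ acts freely on $\partial W_0$.

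We apply Lemma \ref{lem:finite} to one component in each $f$-cycle of components of $W$, and transport the resulting form to the others by $f$. This gives an $f$-invariant contact form on $Y$.
\end{proof}

\section{Strict contactomorphisms of aspherical three-manifolds}\label{sec:three}

Let $Y$ be a closed oriented aspherical $3$-manifold. We recall the facts we need; general references are \cite{AFW,Scott83}.

\begin{enumerate}
\item\label{F1} By geometrization, $Y$ is hyperbolic, or Seifert fibred, or a torus bundle with hyperbolic monodromy, or it has a non-trivial JSJ decomposition of the following form. The JSJ tori are unique up to isotopy. Each piece is hyperbolic, or the twisted interval bundle over the Klein bottle, or Seifert fibred over an orbifold of negative Euler characteristic. The fibres of two Seifert pieces which meet along a JSJ torus are linearly independent in the homology of that torus.
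\item\label{F2} If $Y$ is Seifert fibred, then its base has negative Euler characteristic, or $Y$ has Nil geometry, or $Y$ is flat. A flat $Y$ is $T^3$, or has $b_1=1$, or is the Hantzsche-Wendt manifold.
\item\label{F3} Every diffeomorphism of a flat $Y$ is isotopic to an affine map, and the affine group of the Hantzsche-Wendt manifold is finite. Every diffeomorphism of a hyperbolic piece, closed or not, or of the twisted interval bundle over the Klein bottle, is isotopic to one of finite order. These statements follow from the rigidity theorems of Bieberbach and of Mostow and Prasad, together with \cite{GMT,Waldhausen}.
\item\label{F4} A diffeomorphism of $T^2\times[0,1]$ which is the identity near the boundary is isotopic, relative to a neighbourhood of the boundary, to a map $(w,s)\mapsto(w+\tau(s),s)$; see \cite{Waldhausen}.
\end{enumerate}

By a \emph{fibred piece} of $Y$ we mean one of the following:
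\begin{itemize}
\item a JSJ piece, possibly $Y$ itself, which is Seifert fibred over an orbifold of negative Euler characteristic;
\item $Y$ itself, if it has Nil geometry;
\item $Y$ itself, if it is flat with $b_1=1$, fibred in the direction fixed by the holonomy.
\end{itemize}
Every diffeomorphism between fibred pieces is isotopic to one which maps fibres to fibres \cite{BO,Scott83,Scott85,Waldhausen}. So, up to isotopy, a diffeomorphism of $Y$ permutes the fibred pieces and respects their fibrations.

\begin{definition*}
A diffeomorphism of $Y$ is \emph{coherent} if the fibres of the fibred pieces can be oriented, continuously on each piece, in such a way that it preserves these orientations.
\end{definition*}

\begin{theorem}\label{thm:three}
Let $f$ be an orientation-preserving diffeomorphism of a closed oriented aspherical $3$-manifold $Y$.
\begin{itemize}
\item If $Y=T^3$, then $f$ is isotopic to a strict contactomorphism if and only if $1$ is an eigenvalue of $f$ on $H_1(T^3)$.
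\item If $Y\neq T^3$ and $f$ is coherent, then $f$ is isotopic to a strict contactomorphism.
\end{itemize}
\end{theorem}

The condition on $T^3$ is necessary by Theorem \ref{thm:periodic}, since the Lefschetz number of $f$ is $\det(I-f_*)$. For the existence statements we isotope $f$ so that Proposition \ref{prop:glue} applies. The next three subsections cover all the cases in \eqref{F1} and \eqref{F2}.

\subsection{Seifert manifolds and hyperbolic manifolds}

If $Y$ is hyperbolic or is the Hantzsche-Wendt manifold, then $f$ is isotopic to a map of finite order by \eqref{F3}, and no block is needed.

In the other Seifert cases we may assume that $f$ maps the oriented orbits of a circle action without fixed points to oriented orbits. If $Y$ is a fibred piece, this is coherence. If $Y=T^3$, we take $f$ linear and let the circle act by translations along a primitive integral vector fixed by $f$.

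The map induced on the base preserves the orientation. After a fibre-preserving isotopy, it is the identity on a disc $D$ of regular points. Over $D$ the map $f$ is a family of orientation-preserving diffeomorphisms of the circle, parametrized by a disc. A further fibre-preserving isotopy makes $f$ the identity on $D\times S^1$. The complement of a smaller open fibred solid torus is then a Seifert block.

\subsection{Torus bundles with hyperbolic monodromy}

Let $Y$ be the quotient of $T^2\times\bR$ by $(w,s)\mapsto(Aw,s+1)$, with $A\in\mathrm{SL}(2,\bZ)$ hyperbolic. The fixed points of $A$ in $T^2$ form a finite group $E\cong\bZ^2/(A-I)\bZ^2$.

The subgroup $\bZ^2\subset\pi_1(Y)$ is characteristic. So $f$ determines $B\in\mathrm{GL}(2,\bZ)$ and $\ve=\pm1$ with $BAB^{-1}=A^\ve$. Up to conjugation by $\bZ^2$, the automorphisms of $\pi_1(Y)$ with given $B$ and $\ve$ are parametrized by $E$. Hence $f$ is homotopic, and by \cite{Waldhausen} isotopic, to a map
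\[
f_c(w,s)=(Bw+b,\ve s+c),\qquad b\in E\,,
\]
where $c\in\bR$ can be chosen freely.

If $\ve=1$, then $B^q=A^p$ for some integers $p$ and $q>0$, because the centralizer of $A$ is virtually cyclic. For $c=p/q$, the map $f_c^q$ is the translation of $Y$ by an element of $E$. If $\ve=-1$, then $B$ exchanges the eigenlines of $A$. Hence $B^2=\pm I$, and $f_c^4$ is the translation by an element of $E$. In both cases $f_c$ has finite order, and no block is needed.

\subsection{Manifolds with a non-trivial JSJ decomposition}

Thicken each JSJ torus to a \emph{layer} $T^2\times[0,1]$. We may assume that $f$ permutes the layers and the pieces. As in the proof of Proposition \ref{prop:glue}, an isotopy of the return map of a piece is realized by an isotopy of $f$ on one member of its cycle. We extend such isotopies over collars in the adjacent layers. By \eqref{F3} and coherence, we may thus assume that the return map has finite order on every non-fibred piece, and that it preserves the oriented fibration on every fibred piece.

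\begin{lemma}\label{lem:layer}
Suppose that $f^m$ preserves a layer and each of its two boundary tori, and let $A$ be its action on the first homology of the layer. Then $A\in\mathrm{SL}(2,\bZ)$ has finite order. If the layer is adjacent to a fibred piece, then $A=I$.
\end{lemma}

\begin{proof}
The map $f^m$ preserves the orientation of the torus and both adjacent pieces. If one of these is not fibred, then $A$ has finite order. If one of them is fibred, then $A$ fixes the class of its oriented fibre. An element of finite order of $\mathrm{SL}(2,\bZ)$ which fixes a non-zero vector is the identity. Finally, if both pieces are fibred, then $A$ fixes two independent vectors by \eqref{F1}.
\end{proof}

Let $P$ be a fibred piece with return map $F$. Its oriented fibration comes from a circle action. Choose positive coordinates $(s,x,z)$ on the boundary collars in which the action translates $z$. By a fibre-preserving isotopy we arrange that, on the collars, $F$ preserves $s$ and is linear in $(x,z)$. It fixes $\partial_z$ and preserves the orientation, so it has the form $(s,x,z)\mapsto(s,x,z+mx)$. The return map of a collar is linear, hence it is the identity by Lemma \ref{lem:layer}. Thus $(P,F)$ is a Seifert block.

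After shrinking the pieces slightly, the return map $F$ of each layer has finite order near the boundary of the layer. Let $A$ be the action of $F$ on the first homology of the layer.

Suppose first that $F$ exchanges the two boundary tori. Then $\det A=-1$, and $A$ has finite order by Lemma \ref{lem:layer} applied to $F^2$. Hence $A^2=I$. The map $F$ is isotopic to the involution $(w,s)\mapsto(Aw,1-s)$. By an isotopy which is stationary near the boundary, we make $F$ equal to this involution near the middle third of the layer. We now regard the middle third as a non-fibred piece, and the two outer thirds as layers. In this way we may assume that the return map of every layer preserves each boundary torus.

An orientation-preserving diffeomorphism of finite order of a torus is affine in suitable flat coordinates. Choose such coordinates at the two ends of the layer, inducing the same basis of homology, together with invariant collars. Extend them to product coordinates on the layer. By \eqref{F4}, after an isotopy which is stationary near the boundary,
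\[
F(w,s)=(Aw+\tau(s),s)\,,
\]
where $\tau\colon[0,1]\to\bR^2$ is constant near the endpoints. There are two possibilities:
\begin{itemize}
\item If $A=I$, then $\tau(0)$ and $\tau(1)$ are rational, since $F$ has finite order near the boundary. The layer is a twist block.
\item If $A\neq I$, then $I-A$ is invertible over $\bR$. In the coordinate $w'=w-(I-A)^{-1}\tau(s)$ we have $F(w',s)=(Aw',s)$, so $F$ has finite order on the whole layer.
\end{itemize}

Take as blocks the fibred pieces and the layers with $A=I$, the latter slightly shrunk so that all blocks are disjoint. Outside the blocks a power of $f$ is the identity, and Proposition \ref{prop:glue} applies. This completes the proof of Theorem \ref{thm:three}. \qed

\section{Compact four-dimensional lcs manifolds of the first kind}

In this section we combine Theorems \ref{thm:periodic} and \ref{thm:three}. A \emph{solvmanifold} is the quotient of a connected, simply connected solvable Lie group by a lattice.

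\subsection{The two exceptional families}

We call a matrix $A\in\mathrm{SL}(3,\bZ)$ \emph{exceptional} if none of its eigenvalues is a root of unity.

\begin{lemma}\label{lem:exceptional}
A solvmanifold with one of the Lie algebras \eqref{eq:families} is diffeomorphic to $T^3_A$ with $A$ exceptional. Conversely, if $A$ is exceptional, then $T^3_{A^2}$ is such a solvmanifold. If $A$ is exceptional, no finite cover of $T^3_A$ has a lcs structure of the first kind.
\end{lemma}

\begin{proof}
The Lie algebras \eqref{eq:families} have the form $\bR^3\rtimes_D\bR$, where no eigenvalue of $D$ has zero real part. By Mostow's theorem, a lattice meets the nilradical $\bR^3$ in a lattice. The quotient is therefore $T^3_A$, with $A$ conjugate to $\exp(tD)$ for some $t\neq0$. No eigenvalue of $A$ has modulus one.

Conversely, let $A$ be exceptional. The characteristic polynomial of $A^2$ has no rational root, so it is irreducible and its roots are distinct. If they are all real, they are positive, since $A$ then has real eigenvalues too (a pair $\pm ib$ would give a double root). Their logarithms are distinct, non-zero, and add up to zero. Dividing by the one of largest absolute value, we get $1,\alpha,-(1+\alpha)$ with $-1<\alpha<-\frac12$. Otherwise the roots are $e^t$ and $e^{t(-\frac12\pm i\delta)}$ with $t\neq0$ and $\delta>0$. In both cases $\bZ^3\rtimes_{A^2}\bZ$ is a lattice in the corresponding group.

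Finally, a finite cover of $T^3_A$ has the form $T^3_{A'}$, where $A'$ is the restriction of a positive power of $A$ to a subgroup of finite index of $\bZ^3$. So $1$ is not an eigenvalue of $A'$, and Corollary \ref{cor:nil} applies.
\end{proof}

\subsection{Aspherical four-manifolds}

\begin{theorem}\label{thm:main}
A closed aspherical four-manifold $M$ has a finite cover with a lcs structure of the first kind if and only if some finite cover of $M$ fibres over the circle and no finite cover of $M$ is a solvmanifold with one of the Lie algebras \eqref{eq:families}.
\end{theorem}

\begin{proof}
Structures of the first kind lift to finite covers, and any two finite covers have a common finite cover. So the conditions are necessary, by Proposition \ref{prop:Banyaga} and Lemma \ref{lem:exceptional}.

For the converse we may pass to finite covers. We assume then that $M=Y_f$, with $Y$ closed, oriented and aspherical, and $f$ orientation-preserving.

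If $Y$ is flat, the translation subgroup of $\pi_1(Y)$ is characteristic, so we may assume $M=T^3_A$. By Lemma \ref{lem:exceptional} the matrix $A$ is not exceptional. Hence some positive power of $A$ has the eigenvalue $1$, and Theorem \ref{thm:three} applies to it.

Suppose that $Y$ is not flat. On each fibred piece $P$, the obstruction to orienting the fibres is a class in $H^1(P;\bZ/2)$ which vanishes on $\partial P$. By the Mayer-Vietoris sequence there is $w\in H^1(Y;\bZ/2)$ which restricts to these classes on the fibred pieces and to zero on the other pieces. Let $Y'\to Y$ be the connected cover, of degree at most two, defined by $w$. Its fibred pieces are the components of the preimages of those of $Y$ (see \cite[Chapter 1]{AFW}), so their fibres can be oriented.

Some positive power of $f$ fixes $w$ and therefore lifts to $Y'$. A further power $f'$ preserves each fibred piece of $Y'$ and the orientation of its fibres. Thus $f'$ is coherent. By Theorem \ref{thm:three} and Proposition \ref{prop:Banyaga}, the finite cover $Y'_{f'}$ of $M$ has a lcs structure of the first kind.
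\end{proof}

Under a condition on the fundamental group, no cover is needed.

\begin{theorem}\label{thm:exact}
Let $M$ be a closed orientable aspherical four-manifold such that no non-trivial element of $\pi_1(M)$ is conjugate to its inverse. Then $M$ has a lcs structure of the first kind if and only if it fibres over the circle and is not a mapping torus $T^3_A$ with $\det(I-A)\neq0$. In this case, the class in $H^1(M;\bR)$ of every fibration over the circle is the Lee class of such a structure.
\end{theorem}

\begin{proof}
The conditions are necessary by Proposition \ref{prop:Banyaga} and Corollary \ref{cor:nil}. Conversely, write $M=Y_f$. If the fibres of a fibred piece of $Y$ could not be oriented, or if its return map reversed their orientation, then a regular fibre would be conjugate to its inverse in $\pi_1(M)$. A regular fibre is non-trivial in $\pi_1(M)$, so $f$ is coherent. By Theorem \ref{thm:three} we may assume that $f$ preserves a contact form $\eta$. For every $c\neq0$, the pair $(d\eta-c\,dt\wedge\eta,\,c\,dt)$ is a lcs structure of the first kind on $M$.
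\end{proof}

\begin{example}\label{ex:Inoue}
An Inoue surface $S^-$ is diffeomorphic to the mapping torus of an automorphism of a $3$-dimensional Heisenberg nilmanifold with eigenvalues $a$, $-a^{-1}$ and $-1$, where $a>1$. By Corollary \ref{cor:nil} it has no lcs structure of the first kind. The square of the automorphism is coherent, so the corresponding double cover has one. Thus coherence cannot be dropped from Theorem \ref{thm:three}, and the existence of a structure of the first kind does not descend along finite covers.

The Inoue surfaces $S^0$ and $S^-$ carry lcK metrics. It was known that none of these is Vaisman \cite{Belgun}, or even exact \cite{Otiman}. We find that every lcs structure on the underlying manifolds is of the second kind, whether or not it is compatible with a complex structure.
\end{example}

\subsection{Solvmanifolds}

\begin{corollary}\label{cor:solv}
A compact four-dimensional solvmanifold with Lie algebra $\fg$ has a lcs structure of the first kind, not necessarily invariant, if and only if $\fg$ is not one of the Lie algebras \eqref{eq:families}.
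\end{corollary}

\begin{proof}
The possible Lie algebras and their invariant structures are listed in \cite[Section 5]{ABP}; this gives the first two columns of Table \ref{table:solv}. The torus $T^3\times S^1$ has a structure of the first kind by Proposition \ref{prop:Banyaga}. The remaining entries follow from Lemma \ref{lem:exceptional}.
\end{proof}

\begin{table}[ht]
\def\arraystretch{1.4}
\begin{tabular}{lcc}
\toprule
Lie algebra & invariant & arbitrary\\
\midrule
$\bR^4$ & $\times$ & \checkmark\\
$\fr\fh_3$, $\fr\fr_{3,-1}$, $\fr\fr'_{3,0}$, $\fn_4$, $\fd_4$, $\fd'_{4,0}$ & \checkmark & \checkmark\\
$\fr_{4,\alpha,-(1+\alpha)}$, $-1<\alpha<-\frac12$ & $\times$ & $\times$\\
$\fr'_{4,-\frac12,\delta}$, $\delta>0$ & $\times$ & $\times$\\
\bottomrule
\end{tabular}
\vskip .25cm
\caption{Existence of lcs structures of the first kind on compact four-dimensional solvmanifolds.}
\label{table:solv}
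\end{table}

\section{Examples in higher dimensions}\label{sec:higher}

We first show that, in every dimension, preserving a contact form is a stronger condition on a mapping class than preserving a contact structure.

\begin{proposition}
Let $n\geq2$ and let $A\in\mathrm{SL}(2n-1,\bZ)$ have no root of unity as an eigenvalue. Then $A$ is isotopic to a contactomorphism of $T^{2n-1}$, and $T^{2n-1}_A$ has an exact lcs structure. However, every lcs structure on every finite cover of $T^{2n-1}_A$ is of the second kind.
\end{proposition}

\begin{proof}
Since $\mathrm{GL}^+(2n-1,\bR)$ is connected, $A$ preserves the homotopy class of a constant almost contact structure. This class contains exactly one isotopy class of overtwisted contact structures \cite{BEM,Eliashberg}, which gives the first claim. The mapping torus is then almost complex and has $b_1>0$, so it has an exact lcs structure by \cite{EM}. The last claim follows from Corollary \ref{cor:nil}, as in Lemma \ref{lem:exceptional}.
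\end{proof}

This contrasts with the invariant situation: on a unimodular Lie algebra, every exact lcs structure is of the first kind \cite[Proposition 5.5]{BM}.

The method of Section \ref{sec:blocks} also gives an existence result.

\begin{proposition}
Let $X$ be a closed oriented $3$-manifold which fibres over the circle, and let $N$ be a closed manifold with a co-oriented almost contact structure. Then $X\times N$ has a lcs structure of the first kind.
\end{proposition}

\begin{proof}
By \cite{BEM}, $N$ has a contact form $\nu$; let $R_t$ be its Reeb flow. Write $X=\Sigma_g$, where $g$ is a diffeomorphism of a closed oriented surface $\Sigma$ which is the identity near a closed disc $D$. Choose an area form $\mu$ on $\Sigma$ and a primitive $\lambda$ of $\mu$ near $\Sigma^\circ=\overline{\Sigma\setminus D}$.

Put $\lambda_t=(1-t)\lambda+tg^*\lambda$ and define $Z_t$ by $\imath_{Z_t}d\lambda_t=\lambda-g^*\lambda$. The field $Z_t$ vanishes near $\partial D$, and its flow $\Psi_t$ satisfies $\frac{d}{dt}\Psi_t^*\lambda_t=d\,\Psi_t^*(\lambda_t(Z_t))$. Replacing $g$ by $g\circ\Psi_1$, we get $g^*\lambda-\lambda=-dh$ for a function $h$ on $\Sigma$ which vanishes near $D$.

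The diffeomorphism
\[
f(x,y)=(g(x),R_{h(x)}(y))
\]
of $\Sigma\times N$ is isotopic to $g\times\mathrm{id}$ and is the identity near $D\times N$. On $\Sigma^\circ\times N$ it preserves the contact form $\lambda+\nu$, because $f^*\nu=\nu+dh$. Extend $\lambda$ arbitrarily to $\Sigma$. The pair $(\lambda+\nu,\mu+d\nu)$ is an almost contact structure on $\Sigma\times N$ which is genuine near $\Sigma^\circ\times N$. By \cite[Theorem 1.1]{BEM}, the form $\lambda+\nu$ extends from $\Sigma^\circ\times N$ to a contact form on $\Sigma\times N$. This form is preserved by $f$, and $(\Sigma\times N)_f\cong X\times N$.
\end{proof}

\begin{remark}
Taking $X$ and $N$ to be hyperbolic $3$-manifolds, we obtain compact quotients of $\mathbb{H}^3\times\mathbb{H}^3$ with lcs structures of the first kind. In particular, such structures exist on manifolds of positive simplicial volume.
\end{remark}

\end{document}
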